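\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dn}{\operatorname{dn}}
\begin{document}

\title{Magnetotransport in Cuprates: $B/T$ Scaling and an Exact Solution
of the Spin Fluctuation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the orbital magnetoresistance (MR) of a two-dimensional nearly
antiferromagnetic Fermi liquid in the thermal regime, with the full collision
integral and to all orders in the field. For a large Fermi surface with narrow,
strongly scattering hot spots we find $\Delta\rho\propto T\,F(B/T)$,
independent of the strength of impurity scattering and of the correlation
length $\xi$. The function $F$ crosses over from quadratic to linear. Its
slope exceeds the known hot spot value by the factor
$2/(1+\sqrt{1-\vartheta/\pi})$, where $\vartheta$ is the angle between the
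velocities at coupled hot spots. For four circular pockets we solve the
kinetic equation exactly, at every $B$ and $\xi$. For $\vartheta=\pi/2$ and
$\xi\to\infty$ this solution gives the weak field law
$\Delta\rho/\rho=[(12+\pi^2)(12-\pi)/144-1]\,\Theta_{\rm H}^2$.
\end{abstract}

\maketitle

The normal state MR of the cuprates does not obey Kohler's rule. In weak
fields $\Delta\rho/\rho$ follows the square of the Hall angle
$\Theta_{\rm H}$~\cite{harris}, and in stronger fields it has been fitted
by~\cite{tyler}
\begin{equation}
\frac{\Delta\rho}{\rho}=\frac{\alpha B^2}{1+\beta^2B^2}.
\label{tyler}
\end{equation}
Later measurements on overdoped Tl 2201 and Bi 2201 show a crossover from
$B^2$ to $B$-linear behavior. Here $\Delta\rho/T$ is a function of $B/T$, and
the linear slope hardly changes when the residual resistivity changes
tenfold~\cite{ayres}. This insensitivity to disorder has been taken as
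evidence against any Boltzmann description.

Stojkovi\'c and Pines~\cite{SP} obtained
$\Delta\rho/\rho\approx\Theta_{\rm H}^2/2$, and an estimate of $\beta$, from the
spin fluctuation model. They used a relaxation time, dropped its gradient
along the Fermi surface (FS), and stopped at order $B^4$. Gradient terms can
in fact dominate the MR~\cite{IM}, and numerical work shows that vertex
corrections are also important~\cite{kontani}. That hot spots give a linear
MR was shown by Rosch~\cite{rosch}, and later for a general impeded
orbit~\cite{hinlopen}. The closest analytical work is that of
Koshelev~\cite{koshelev}, who includes vertex corrections by replacing the
transition rate with a factorized one. His crossover field depends on the
background scattering time, and hot spot fits of this kind give
approximate $B/T$ scaling~\cite{maksimovic}. In the density wave theories of
Refs.~\cite{KAC,KC}, $B/T$ scaling follows from a $T$-linear background rate.
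The effect of a residual resistivity is left as an open question in
Ref.~\cite{KAC}.

Here we treat thermal spin fluctuations with none of these approximations to
the collision integral. We first derive a $B/T$ scaling law for a large FS of
arbitrary shape, which holds even if the background scattering is entirely
residual. We then give a solution for circular pockets which needs no small
parameter. Both results come from a coordinate along the FS in which the
collision integral is diagonalized by Fourier transformation.

We use the susceptibility~\cite{MMP}
$\chi=\alpha_{\rm AF}\xi^2/[1+\xi^2({\bf q}-{\bf Q})^2-i\omega/\omega_{\rm sf}]$,
with ${\bf Q}=(\pi,\pi)/a$, and set $\hbar=k_B=1$. Modes which relax slowly
compared with $T$ scatter elastically, with a probability proportional to
$T\chi({\bf q},0)$. Let $s$ be the arc length along the FS and $\hat{\bf v}$ the
direction of the velocity. The Boltzmann equation~\cite{HR,koshelev} for the
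vector mean free path ${\bf\Lambda}$, and the conductivity per layer, are then
\begin{gather}
(eB\,\partial_s+C_0+V)\,{\bf\Lambda}=\hat{\bf v},\qquad
\sigma_{\mu\nu}=\frac{e^2}{2\pi^2}\oint ds\;\hat v_\mu\Lambda_\nu ,
\label{BE}\\
V{\bf\Lambda}(s)=\frac{\lambda}{\pi}\oint ds'\,
\frac{{\bf\Lambda}(s)-{\bf\Lambda}(s')}{\xi^{-2}+|{\bf k}-{\bf k}'-{\bf Q}|^2}.
\label{V}
\end{gather}
Momenta are taken modulo the reciprocal lattice. The constant $\lambda$ equals
$1/(\xi\ell_{\rm hot})$, where $\ell_{\rm hot}$ is the mean free path for spin
scattering at a hot spot. In the notation of Ref.~\cite{SP},
$\lambda=\alpha_{\rm AF}g^2T/4v_{\rm f}^2$, which is linear in $T$ and
independent of $\xi$. The term ${\bf\Lambda}(s')$ contains the vertex
corrections.

The operator $C_0$ describes impurities and any other background. It consists
of a smooth out-scattering term $1/\ell(s)$ and a smooth symmetric
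in-scattering kernel. We assume that it has the lattice symmetry and is
positive definite on functions odd under inversion, the only ones we need.

We begin with a smooth tetragonal FS which crosses the magnetic zone boundary
at eight hot spots. These form four pairs, each related by a mirror symmetry.
Let $0<\vartheta<\pi$ be the angle between the two velocities of a pair, and
let $\ell$ denote $\ell(s)$ at a hot spot. Define
\begin{equation}
B_T=\frac{\lambda}{e\sin\vartheta}\propto T,\qquad x=\frac{B}{B_T},\qquad
r=\frac{\ell_{\rm hot}}{\ell}.
\end{equation}
Spin scattering dominates within a distance $eB_T\ell$ of a hot spot. We first
take this distance small compared with $k_F$, at fixed $x$ and $r$, and then
take the large anisotropy limit $r\to0$. The result is
\begin{equation}
\boxed{\;\Delta\rho=\frac{e^3}{2\pi^2}\,\big(\rho_0|\delta{\bf\Lambda}|\big)^2\,
B_T\,F_\vartheta(B/B_T)\;}
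\label{main}
\end{equation}
Here $\rho_0$ is the background resistivity, and $\delta{\bf\Lambda}$ is the
difference of ${\bf\Lambda}^0=C_0^{-1}\hat{\bf v}$ between the members of a pair.
The product $\rho_0|\delta{\bf\Lambda}|$ is unchanged when $C_0$ is multiplied
by a constant. The even function $F_\vartheta$ depends on no parameter but
$\vartheta$. It increases for $x>0$, and
\begin{equation}
F_\vartheta(x)\simeq c(\vartheta)\,x^2\quad(x\to0),\qquad
F_\vartheta(x)=\frac{2x}{1+\sqrt{1-\vartheta/\pi}}-4\ln x+O(1)\quad(x\to\infty),
\label{limits}
\end{equation}
with $0<c(\vartheta)<\infty$. The reason for the scaling is simple. At a
distance $s$ from a hot spot the thermal scattering term is $eB_T/|s|$, which
has the same dimension as the Lorentz term $eB\,\partial_s$. Their competition is
decided by $B/B_T$ alone, and the background only fixes the unit of $s$.

To derive Eq.~(\ref{main}) we first isolate the hot spots. Let
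$\langle f,f'\rangle=\oint ff'ds$, let $A$ be the operator in Eq.~(\ref{BE}),
and put $\Lambda_\pm=(C_0\pm eB\partial_s)^{-1}\hat v_x$. The resolvent identity
gives
\begin{equation}
\langle\hat v_x,A^{-1}\hat v_x\rangle=\langle\hat v_x,\Lambda_+\rangle
-\langle\Lambda_-,V\Lambda_+\rangle+\langle V\Lambda_-,A^{-1}V\Lambda_+\rangle .
\label{Tmat}
\end{equation}
Now let $\lambda\to0$ at fixed $x$, $r$ and $C_0$. The norm of $V$ is
$O(\lambda\xi)=O(1)$. The norm of $A^{-1}$ is bounded, because $V\ge0$ and
$\partial_s$ is antisymmetric. Also $\|\Lambda_\pm-\Lambda^0_x\|=O(\lambda)$.

Measure $s$ and $s'$ from the two members of a pair, in the direction of the
cyclotron motion. To leading order the denominator in Eq.~(\ref{V}) is
$\xi^{-2}+s^2+s'^2-2ss'\cos\vartheta$. Integration over $s'$ gives
\begin{equation}
U\equiv V\Lambda_x^0=\frac{eB_T\,\delta\Lambda_x}{\sqrt{s^2+s_0^2}}
+O\big(\lambda\ln(1/\lambda)\big),\qquad s_0=\frac1{\xi\sin\vartheta},
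\end{equation}
so that $\|U\|=O(\lambda^{1/2})$. The field dependence of the first term in
Eq.~(\ref{Tmat}) is $O(\lambda^2)$, since
$\langle\Lambda^0_x,\partial_s\Lambda^0_x\rangle=0$. Replacing $\Lambda_\pm$ by
$\Lambda_x^0$ in the other two costs $O(\lambda^{3/2})$. To order $\lambda$,
therefore, only $\langle U,A^{-1}U\rangle$ depends on $B$. The Hall
conductivity contributes to $\Delta\rho$ through
$\sigma_{xy}^2=o(\lambda)$.

Next measure $s$ in units of $eB_T\ell$, so that $s_0$ becomes $r$. On smooth
functions of bounded support in the new variable, $C_0$ tends to $1/\ell$,
because its in-scattering integral runs over a vanishing interval. The
operator $V$ tends to its form for two straight lines. Only this local form
matters, so a smooth factor in Eq.~(\ref{V}), such as that due to a varying
Fermi velocity, has no effect. Since $A^{-1}$ is
uniformly bounded and such functions are dense, the inverse converges as well.
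The source $U$ has opposite signs on the two members of a pair, and hence so
does the solution.

We now substitute $s=s_0\sinh u$ and use the factorization
\begin{equation}
\sin^2\vartheta+\sinh^2u+\sinh^2u'-2\cos\vartheta\sinh u\sinh u'
=[\cosh(u-u')-\cos\vartheta]\,[\cosh(u+u')+\cos\vartheta].
\end{equation}
The sum of the two factors is $2\cosh u\cosh u'$, which matches the Jacobian.
The kernel thus splits into partial fractions, and each hot spot contributes
$eB_T\,\delta\Lambda_x^2\,J(x,r)$ to $\langle U,A^{-1}U\rangle$, where
\begin{gather}
(x\,\partial_u+1+P+r\cosh u)\,\phi=1,\qquad J(x,r)=\int_{-\infty}^\infty\phi\,du,
\label{local}\\
P\phi(u)=\int du'\,[f_+(u-u')+f_-(u+u')]\,\phi(u'),\qquad
f_\pm(u)=\frac{\sin\vartheta}{2\pi(\cosh u\mp\cos\vartheta)}.
\end{gather}
The sum of $\delta\Lambda_x^2$ over the eight hot spots is
$4|\delta{\bf\Lambda}|^2$. This gives Eq.~(\ref{main}) at any $r$, with
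$F_\vartheta$ replaced by $4[J(0,r)-J(x,r)]$.

It remains to show that this difference has a limit as $r\to0$. We need two
properties of $P$. First, $f_+$ and $f_-$ are positive, with integrals
$1-\vartheta/\pi$ and $\vartheta/\pi$. The iteration
$\phi\mapsto(x\partial_u+1+r\cosh u)^{-1}(1-P\phi)$ is therefore a contraction
which preserves $0\le\phi\le1$, and the solution obeys this bound. Second, $P$
acts on $\cos tu$ and $\sin tu$ as multiplication by
\begin{equation}
\frac{\cosh[(\pi/2-\vartheta)t]}{\cosh(\pi t/2)}
\qquad\text{and}\qquad
\frac{\sinh[(\pi/2-\vartheta)t]}{\sinh(\pi t/2)},
\end{equation}
respectively. Hence $1+P\ge\min[1,\,2(1-\vartheta/\pi)]>0$.

For small $r$, the term $r\cosh u$ forms two walls at $u=\pm\ln(2/r)$, and
between them $\phi\simeq1/2$. Write $\phi_\pm(u)=\phi(\pm u)$ and move the
origin to the right-hand wall. The problem for a single wall is
\begin{equation}
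\pm x\,\partial_u\phi_\pm+(1+e^u)\phi_\pm+f_+*\phi_\pm+f_-*\phi_\mp=1,\qquad
j(x)=\int du\,[\phi_++\phi_--\Theta(-u)],
\label{wall}
\end{equation}
where $*$ is convolution and $\Theta$ is the step function.

The solution approaches its limits exponentially, by the argument of Combes
and Thomas~\cite{CT}. Subtract from $\phi_\pm$ a smooth function equal to $1/2$
far to the left and to $e^{-u}$ far to the right. The remainder has a source
which decays exponentially at both ends. Conjugation by $e^{\pm\epsilon u}$
changes the operator by $O(\epsilon(1+|x|))$, so for small $\epsilon$ its
symmetric part stays positive definite. The remainder is thus square
integrable with the weight $e^{2\epsilon|u|}$, and $j$ is finite.

Joining $\phi_+$ and $\phi_-$ smoothly midway between the walls now solves
Eq.~(\ref{local}) up to a residual whose absolute integral is
$O(r^{\epsilon'})$, for some $\epsilon'>0$. The resulting error in $J$ is the
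integral of this residual against the solution with $x$ reversed, which lies
between 0 and 1. Therefore
\begin{equation}
J(x,r)=\ln(2/r)+j(x)+O(r^{\epsilon'}),\qquad F_\vartheta(x)=4[j(0)-j(x)].
\label{F}
\end{equation}
The logarithm, which carries the leading dependence on $\xi$ and $\ell$, cancels
from the MR. This establishes Eq.~(\ref{main}).

Consider now the shape of $F_\vartheta$. Put $S=1+P+r\cosh u$. The spectral
theorem for $S^{-1/2}i\partial_uS^{-1/2}$ gives
\begin{equation}
J(0,r)-J(x,r)=\int\frac{x^2t^2}{1+x^2t^2}\,dM(t)
\le x^2\langle\phi_0',S^{-1}\phi_0'\rangle ,
\label{spec}
\end{equation}
where $M$ is a positive measure and $\phi_0$ is the solution at $x=0$. Thus
$F_\vartheta$ increases and $F_\vartheta/x^2$ decreases. The empirical form
(\ref{tyler}) would correspond to a single value of $t^2$.

On the even function $\phi_0$, $P$ is a positive convolution operator.
Differentiating Eq.~(\ref{local}) and multiplying by $\phi_0'$ then gives
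$\|\phi_0'\|^2\le\frac12\int r\cosh u\,\phi_0^2\,du$. This is bounded as
$r\to0$, because $\phi_0\le1/(1+r\cosh u)$. Hence $c(\vartheta)$ is finite. It is
positive because $F_\vartheta/x^2$ decreases and, as we show next, does not
vanish identically.

For large $x$ the wall becomes effective at $z\equiv u-\ln x=0$. To its left
$\phi_\pm$ vary on the scale $x$, and the convolutions are nearly local. With
$b=\sqrt{1-\vartheta/\pi}$, the functions
\begin{equation}
\phi_-=\tfrac12\big(1-e^{2bz/x}\big),\qquad
\phi_+=\tfrac12\Big(1+\frac{1-b}{1+b}\,e^{2bz/x}\Big)
\label{trial}
\end{equation}
solve Eq.~(\ref{wall}) with $e^u$ omitted and the convolutions made local.
They also satisfy $\phi_-=0$ at $z=0$, so that nothing emerges from the wall.
Continue both as constants for $z>0$, and multiply $\phi_+$ by $\exp(-e^z)$
everywhere. This trial solution gives $j=\ln x-x/[2(1+b)]+O(1)$.

Its error is also $O(1)$. For $z<0$ the residual has three parts, each with a
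bounded absolute integral. One is proportional to $1-\exp(-e^z)$, and one is
$e^u\phi_-=O(|z|e^z)$. The third comes from the nonlocality and is bounded by
the total variation of $\phi_\pm$. For $z>0$ the residual is bounded. There the
exact solution with $x$ reversed has a bounded integral, as one sees on
dividing Eq.~(\ref{wall}) by $e^u$ and integrating by parts. This completes the
derivation of Eq.~(\ref{limits}).

A factorized transition rate gives the slope
$F\simeq x$~\cite{koshelev}. It sends half of the carriers which enter a hot
spot to its partner. Equation~(\ref{trial}) shows that the true kernel
transfers the larger fraction $1/(1+b)$.

For nearly parallel velocities, $\vartheta\to0$, we have $P\to1$, and
Eq.~(\ref{local}) is a first order differential equation. Its solution gives
\begin{equation}
J(x,r)=\frac2x\int_0^\infty dw\;e^{-2w/x}K_0\!\Big(\frac{2r}{x}\sinh\frac w2\Big).
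\end{equation}
Using the logarithmic form of the Bessel function $K_0$ at small argument, we
find
\begin{equation}
F_0(x)=4\Big[\ln\frac2x-\Psi\Big(\frac2x\Big)\Big]-x
=\frac{x^2}{12}-\frac{x^4}{480}+\cdots,
\label{digamma}
\end{equation}
where $\Psi$ is the digamma function. At both small and large $x$ this has the
same leading behavior as $\sqrt{36+x^2}-6$, the quadrature form used to fit the
data~\cite{ayres}. The first high field correction is
$\beta=1/(\sqrt{40}B_T)$. It is set by $T$, and not by the cold quasiparticle
lifetime.

For the circular hole FS and isotropic background, Eq.~(\ref{main}) simplifies.
With $n$ holes per unit area, $\rho_0=k_F/ne^2\ell$ and
$|\delta{\bf\Lambda}|=\ell Q/k_F$, so that
\begin{equation}
\Delta\rho=\frac{B_T}{n^2a^2e}\,F_\vartheta(B/B_T),\qquad
\sin^2\frac\vartheta2=\frac{\pi}{4na^2}.
\label{circle}
\end{equation}
The mean free path has dropped out, in violation of Kohler's rule. For
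$na^2=1.25$ one has $\vartheta\approx105^\circ$, and the slope factor in
Eq.~(\ref{limits}) is about 1.2. In weak fields
$\Theta_{\rm H}=eB\ell/k_F$, and
\begin{equation}
\frac{\Delta\rho}{\rho}=\frac{c(\vartheta)}{na^2}\,
\frac{k_F}{eB_T\ell}\;\Theta_{\rm H}^2 .
\end{equation}
In this regime the coefficient $1/2$ of Ref.~\cite{SP} is replaced by a large
number proportional to $\rho/T$. It is independent of temperature exactly when
$\rho\propto T$.

We consider next the opposite case, $C_0=0$, in which spin fluctuations relax
the current everywhere on the FS. Take two circular pockets of radius $k_F$,
centered at $\pm{\bf k}_0$ on a zone diagonal, with
$|{\bf Q}-2{\bf k}_0|=d\,k_F$ and $d>0$. Add a second pair rotated by
$90^\circ$. We keep the scattering (\ref{V}) between opposite pockets, which
for small pockets is the only process with momentum transfer near ${\bf Q}$.
For $d<2$ there are hot spots, with $d=2\sin(\vartheta/2)$. Concentric pockets,
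which have no hot spots, have been solved before~\cite{fanfarillo}.

Choose the $x$ axis along ${\bf Q}-2{\bf k}_0$. Inversion symmetry reduces
Eq.~(\ref{BE}) to an equation on one circle,
\begin{equation}
eB\,\partial_\theta{\bf\Lambda}+\frac\lambda\pi\int_0^{2\pi}d\theta'\,
\frac{{\bf\Lambda}(\theta)+{\bf\Lambda}(\theta')}{D}
=k_F(\cos\theta,\sin\theta),\qquad
D=\kappa^2+|e^{i\theta}+e^{i\theta'}-d|^2,
\label{pocket}
\end{equation}
with $\kappa=1/k_F\xi$. Put $R_\pm^2=\kappa^2+(2\pm d)^2$ and
$\tau=\tan(\theta/2)$. Then
\[
(1+\tau^2)(1+\tau'^2)D
=R_-^2+(\kappa^2+d^2)(\tau^2+\tau'^2)+8\tau\tau'+R_+^2\tau^2\tau'^2 .
\]
The substitution $\tau=(R_-/R_+)^{1/2}\tan(\psi/2)$ gives
\begin{equation}
\frac{d\theta\,d\theta'}{D}=
\frac{d\psi\,d\psi'}{A_0+A_1\cos\psi\cos\psi'+2\sin\psi\sin\psi'},\qquad
A_{0,1}=\tfrac12\big[R_+R_-\pm(\kappa^2+d^2)\big].
\label{biq}
\end{equation}
From $R_+^2R_-^2=(\kappa^2+d^2+4)^2-16d^2$ it follows that $A_0>2>|A_1|$.

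A symmetric biquadratic form is naturally parametrized by elliptic
functions, as is familiar from solvable lattice models~\cite{baxter}. We set
$e^{i\psi}=Z(u)\equiv\cn u+i\sn u$, with modulus $k$, complementary modulus
$k'$ and quarter periods $K,K'$. We also introduce $y\in(0,2K')$. These are
fixed by
\begin{equation}
k^2=\frac{4-A_1^2}{A_0^2-A_1^2},\qquad \cn(y,k')=\frac{A_1}{A_0},\qquad
\dn(y,k')=\frac2{A_0},
\end{equation}
where the last equation follows from the first two. The $\psi'$ integral of the
kernel (\ref{biq}) is $2\pi/(\sqrt{A_0^2-A_1^2}\,\dn u)$, while
$d\psi=\dn u\,du$. The out-scattering term is therefore constant in $u$. With
$\eta=\pi u/2K$, Eq.~(\ref{pocket}) becomes
\begin{equation}
[\,eB\,\partial_\eta+G(1+{\cal P})\,]\,{\bf\Lambda}
=k_F\,\partial_\eta(\sin\theta,-\cos\theta),\qquad
G=\frac{4\lambda K}{\pi\sqrt{A_0^2-A_1^2}},
\label{unif}
\end{equation}
where ${\cal P}$ averages over $\psi'$ with the normalized kernel.

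To diagonalize ${\cal P}$ we use standard properties of the Jacobi
functions~\cite{WW}. The function $Z$ is elliptic of order two, with periods
$4K$ and $4iK'$. It obeys $Z(-u)=1/Z(u)$, $Z(u+2K)=-Z(u)$ and
$Z(u+2iK')=Z(2K-u)$. It is analytic in the strip $0\le{\rm Im}\,u\le2K'$ and
has unit modulus on the edges, so it maps the strip into the unit disc. For real
$u$ and $\zeta=Z(u+iy)$, the addition theorems give
\begin{equation}
\frac{2\zeta}{1+|\zeta|^2}=\cn(y,k')\cn u+i\dn(y,k')\sn u .
\label{klein}
\end{equation}
It follows that the kernel (\ref{biq}), as a function of $\psi'$, is
proportional to $|e^{i\psi'}+\zeta|^{-2}$. This is the Poisson kernel of the
disc. Hence ${\cal P}f$ is the harmonic extension of $f$, evaluated at
$-\zeta=Z(u+2K+iy)$.

Put $p=\pi K'/2K$ and $h=\pi y/4K$. For $f=e^{im\eta}$, the extension is the
harmonic function in the strip $0<{\rm Im}\,\eta<2p$ with values $e^{im\eta}$ on
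the lower edge and $e^{im(\pi-\eta)}$ on the upper edge. Evaluating it at
$\eta+\pi+2ih$, we find that $\cos m\eta$ and $\sin m\eta$ are eigenfunctions of
$1+{\cal P}$. For $m\ge1$ the eigenvalues are, respectively,
\begin{equation}
C_m,\ S_m=1+\frac{(-1)^m\sinh2m(p-h)\pm\sinh2mh}{\sinh2mp}.
\label{eig}
\end{equation}

The source is also elementary in this basis. We have
$e^{i\theta}=(Z+\varrho)/(1+\varrho Z)$, with $0<\varrho<1$ and
\[
\frac{2\varrho}{1+\varrho^2}=\frac{R_+-R_-}{R_++R_-}
=\Big(\frac{2-A_1}{2+A_0}\Big)^{1/2}=\cn(K'-y/2,\,k').
\]
The last step is the half-argument formula
$\cn^2(K'-y/2)=(\dn y-\cn y)/(1+\dn y)$ at modulus $k'$. By
Eq.~(\ref{klein}), $\varrho=Z(iK'-iy/2)$. Thus $e^{i\theta}$ is an elliptic
function of $\eta$, with periods $2\pi$ and $4ip$. Its two poles lie at
$i(3p-h)$ and $\pi+i(3p+h)$, and have opposite residues. Integration around the
period rectangle shows that its $m$th Fourier coefficient, for $m\ne0$, is
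proportional to $e^{mp}[e^{-mh}-(-1)^me^{mh}]/\sinh2mp$. Hence
$\cos\theta={\rm const}+\sum X_m\cos m\eta$ and $\sin\theta=\sum Y_m\sin m\eta$,
with
\begin{equation}
(X_m,Y_m)=N\times
\begin{cases}
\cosh mh\;\big(1/\cosh mp,\ 1/\sinh mp\big), & m\ \text{odd},\\[2pt]
-\sinh mh\;\big(1/\sinh mp,\ 1/\cosh mp\big), & m\ \text{even}.
\end{cases}
\label{XY}
\end{equation}
The area of the unit circle fixes $N$ through $\sum mX_mY_m=1$.

Equation~(\ref{unif}) is now a $2\times2$ system for each $m$. Solving it and
adding the four pockets, whose total density is $n=2k_F^2/\pi$, we obtain
\begin{equation}
\boxed{\;
\sigma_{xx}=\frac{ne^2}{2}\sum_{m\ge1}
\frac{m^2G\,(X_m^2C_m+Y_m^2S_m)}{G^2C_mS_m+(meB)^2},\qquad
\sigma_{xy}=ne^2\sum_{m\ge1}
\frac{m^3eB\,X_mY_m}{G^2C_mS_m+(meB)^2}\;}
\label{exact}
\end{equation}
with the sign appropriate to holes. These series converge exponentially and are
exact for every $B$, $\xi$ and $d$. They reduce to the Drude result as
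$\xi\to0$, and give $\sigma_{xy}=ne/B$ as $B\to\infty$.

For $\xi\to\infty$ and $d<2$ we have $K\to\infty$, $K'\to\pi/2$ and
$y\to\vartheta$. The sums over odd and even $m$ become integrals over
$t=\pi m/2K$. In them $mp=\pi t/2$, $mh=\vartheta t/2$, $meB/G=xt$ and
$N=(\pi/K)\cos(\vartheta/2)$. For $\vartheta=\pi/2$, writing
${\sf c}=\cosh(\pi t/2)$ and ${\sf s}=\sinh(\pi t/2)$, we find
\begin{equation}
\sigma_{xx}=\frac{ne}{4B_T}\sum_\pm\int_0^\infty
\frac{(2{\sf c}\pm1)\,t^2\,dt}{{\sf c}\,({\sf c}\mp1+{\sf c}\,x^2t^2)},\qquad
\sigma_{xy}=\frac{ne\,x}{2B_T}\sum_\pm\int_0^\infty
\frac{({\sf c}\pm1)\,t^3\,dt}{{\sf s}\,({\sf c}\mp1+{\sf c}\,x^2t^2)} .
\end{equation}
On expanding in $x$ and integrating by parts, only three integrals are needed:
$\int_0^\infty L\,dL/\sinh L=\pi^2/4$, $\int_0^\infty L^3dL/\sinh L=\pi^4/8$ and
$\int_0^\infty L^2dL/\cosh L=\pi^3/8$. The result is
\begin{equation}
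\sigma_{xx}\simeq\frac{ne}{B_T}\Big[\frac6\pi-\frac12
-\Big(\frac8\pi+\frac{96}{\pi^3}\Big)x^2\Big],\qquad
\sigma_{xy}\simeq\frac{ne}{B_T}\,\frac{24}{\pi^2}\,x ,
\end{equation}
and therefore
\begin{equation}
\frac{\Delta\rho}{\rho}
=\Big[\frac{(12+\pi^2)(12-\pi)}{144}-1\Big]\Theta_{\rm H}^2
\approx0.345\,\Theta_{\rm H}^2 .
\label{ratio}
\end{equation}
A relation of the kind proposed in Ref.~\cite{SP} thus holds exactly in this
geometry. Its coefficient is of order one, although the lifetime anisotropy is
infinite and all gradient terms are kept. At high fields $\rho$ saturates at
$B_T/ne$, which is $6/\pi-1/2$ times its zero field value.

We turn finally to the range of validity. The Boltzmann description of the hot
spots requires $\ell_{\rm hot}\gg\xi$. The elastic kernel requires that the
relevant modes lie within $q_T=\xi^{-1}(\pi T/\omega_{\rm sf})^{1/2}$ of
${\bf Q}$. For Eq.~(\ref{exact}) this means $k_F\ll q_T$, with $d$ of order
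one. For Eq.~(\ref{main}), with $x$ and $\sin\vartheta$ of order one, the
conditions are
\begin{equation}
\xi\ll\ell_{\rm hot}\ll\ell\ll\xi\,\ell_{\rm hot}\min(k_F,q_T).
\end{equation}
They can be met together at weak coupling when $k_F\xi\gg1$ and
$T\gg\omega_{\rm sf}$. At finite $r$, the function $4[J(0,r)-J(x,r)]$ cannot
exceed $4J(0,r)\approx4\ln(1/r)$. The linear regime therefore widens only
logarithmically with the anisotropy.

In overdoped Tl 2201, $\xi$ is comparable to the lattice spacing, and we do not
claim a fit to that material. Our orbital mechanism also does not explain the
MR reported for in-plane fields~\cite{ayres}, or the strong temperature
dependence of the Hall coefficient. For $\vartheta\ne0$, $F_\vartheta$ is defined by
Eqs.~(\ref{wall}) and (\ref{F}), and we have not found it in closed form.

In conclusion, the magnetotransport of the thermal spin fluctuation model can be
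obtained without a relaxation time or a weak field expansion. For a large FS
with narrow hot spots, the MR scales with $B/T$ and crosses over from quadratic
to linear, independently of the residual resistivity. These features are
therefore compatible with ordinary orbital motion of quasiparticles. For
circular pockets, Eq.~(\ref{exact}) gives the full conductivity tensor. To our
knowledge it is the first exact solution of this model with hot spots, vertex
corrections and an arbitrary magnetic field.

\end{document}
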